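\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\m}{\mathbb}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Orthogonality of Painlev\'e equations]{An elementary proof of the orthogonality of generic Painlev\'e equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem, due to Nagloo and to Freitag and Nagloo, that generic Painlev\'e equations from different families are orthogonal. By differentiating a correspondence with respect to a parameter, we separate the families according to their number of parameters. A comparison of degrees handles the remaining cases, which involve the third family. The proof uses neither the trichotomy theorem nor any classification of algebraic or Riccati solutions. It does use strong minimality, which we deduce for all six families from the residue theorem.
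\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and notation}

The Painlev\'e equations $P_I,\dots,P_{VI}$ are second order equations for a function $w(\tau)$, each depending on at most four complex parameters $\alpha,\beta,\gamma,\delta$. For example, $P_{II}$ is
\[ w''=2w^3+\tau w+\alpha , \]
and the full list is in \cite[Section 1]{Nag}. An equation is \emph{generic} if its parameters are algebraically independent over $\m Q$. B\"acklund transformations give many algebraic relations between solutions of equations in one family. Boalch asked whether such relations can connect generic equations from two different families. It was shown in \cite{Nag,FN} that they cannot. Our purpose is to prove this directly from the equations.

\subsection{Notions from differential algebra}
All fields have characteristic zero. Consider a Painlev\'e equation with coefficients in a differential field $K$. A solution is \emph{generic over $K$} if it generates a differential extension of $K$ of transcendence degree two. The equation is \emph{strongly minimal} if, for every such $K$, each solution is either algebraic or generic over $K$.

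Two strongly minimal equations are \emph{orthogonal} if there is no definable finite-to-finite correspondence between cofinite subsets of their solution sets in a universal differential field. A correspondence defined over $K$ would match some solution of the first equation, not algebraic over $K$, with a solution of the second that is interalgebraic with it over $K$. We need no other model theory.

\subsection{Previous results and a summary of the proof}
The following is \cite[Theorem 1.8]{FN}.

\begin{thm}\label{main}
Generic Painlev\'e equations belonging to two different families are orthogonal. Explicitly, let $K$ be any differential field containing $\tau$ and the parameters, and let $w_1,w_2$ be solutions of the two equations, neither algebraic over $K$. Then $w_1,w_1',w_2,w_2'$ are algebraically independent over $K$.
\end{thm}

The two tuples of parameters are not assumed to be independent of each other, and either equation may be replaced by its Hamiltonian form.

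Nagloo \cite{Nag} treated thirteen of the fifteen pairs of families, and Freitag and Nagloo \cite{FN} treated the other two. This is the only earlier proof we know. It specializes a correspondence to exceptional values of the parameters, and it depends on four bodies of work:
\begin{enumerate}
\item strong minimality of the generic equations \cite{Nis,Ume,UW2,UW3,Wat5,Wat6};
\item geometric triviality \cite{NP17}, which rests on the Hrushovski--Sokolovi\'c trichotomy and is used to control the field of definition of the correspondence;
\item bounds on the algebraic relations among solutions of a single equation \cite{NP14}, used to control its degree;
\item the classification of algebraic solutions and of Riccati subvarieties at the exceptional parameters, used to reach a contradiction for each pair.
\end{enumerate}

Our proof dispenses with (2), (3) and (4), and includes a short proof of (1). It has three steps.

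{\bf Strong minimality} (Section \ref{secSM}). In Hamiltonian form, each equation has parameters $a_0,\dots,a_n$ with sum $1$. On an invariant curve, every residue of $p\,dq$ at infinity is a positive integer multiple of some $a_i$. For generic parameters these cannot add up to zero.

{\bf Counting parameters} (Section \ref{secPar}). The six families have $n=0,1,2,2,3,4$. If two equations with different $n$ are related, we can differentiate with respect to a parameter of the larger one while keeping the smaller one fixed. We show that this is impossible when the larger one is $P_{II}$, $P_{IV}$, $P_V$ or $P_{VI}$.

{\bf Comparing degrees} (Section \ref{secIII}). This leaves $P_{III}$ against $P_I$, $P_{II}$ and $P_{IV}$. The last three are quadratic vector fields, and that is enough to separate them from $P_{III}$.

Several ingredients come from earlier work. Invariant polynomials and degree filtrations are the basic tools of \cite{Nis,Ume,UW2}, and counting residues is a classical way to study rational solutions \cite{GLS}. The substitutions $y\mapsto y-a/x$ of Section \ref{secPar} are Okamoto's B\"acklund reflections in the form of Noumi and Yamada \cite{NY}, and our charts are variants of those of Takano and his collaborators \cite{MMT}. Invariant forms were used to study orthogonality in order one by Hrushovski and Itai \cite{HI}. Moving a parameter of one equation while fixing the other is an idea from \cite{Nag}, which we use infinitesimally. The closest result we know to Lemma \ref{rigid} is in \cite{BCD}, where derivatives of solutions of $P_{VI}$ with respect to the parameters are studied through the Galois groupoid. No theorem of these papers is assumed in the proof of Theorem \ref{main}.

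\subsection{Hamiltonian forms}
By \emph{system $J$} we mean $dq/dt=H_p$, $dp/dt=-H_q$, where $H$ is as follows and the $a_i$ are constants with
\[ a_0+a_1+\dots+a_n=1. \]
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|l}
J&n&\\ \hline
I&0& H=\frac12p^2-2q^3-tq\\
II&1& H=\frac12p(p-2q^2-t)-a_1q\\
III&2& tH=q^2p(p-1)+a_1q(p-1)+a_2qp+tp\\
IV&2& H=qp(p-q-t)-a_1p-a_2q\\
V&3& tH=q(q-1)p(p+t)-a_1(q-1)p-a_3qp+a_2tq\\
VI&4& t(t-1)H=q(q-1)(q-t)\,p\left(p-\frac{a_1}{q}-\frac{a_2}{q-1}-\frac{a_0-1}{q-t}\right)+a_3a_4q
\end{array}
\]
The system is \emph{generic} if $a_1,\dots,a_n$ are algebraically independent over $\m Q$. In that case $a_0,\dots,a_n$ are linearly independent over $\m Q$. The proof of Theorem \ref{main} quotes only one fact about the Painlev\'e equations, a classical change of variables.

\begin{fact}[{\cite{Oka}; see also \cite{KNY}}]\label{ham}
Solving $dq/dt=H_p$ for $p$ turns system $J$ into $P_J$, under the following substitutions, in which $\mu,\nu$ are nonzero constants.
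\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|l}
J&t&q&\text{parameters of }P_J\\ \hline
I&\tau&w&\\
II&\tau&w&a_1-\frac12\\
III&\mu\tau^2&\nu\tau w&4\nu(a_1-a_2),\ 4\mu a_0/\nu,\ 4\nu^2,\ -4\mu^2/\nu^2\\
IV&\sqrt2\,\tau&w/\sqrt2&a_0-a_2,\ -2a_1^2\\
V&\mu\tau&1/(1-w)&\frac12a_1^2,\ -\frac12a_3^2,\ \mu(a_0-a_2),\ -\frac12\mu^2\\
VI&\tau&w&\frac12(a_3-a_4)^2,\ -\frac12a_1^2,\ \frac12a_2^2,\ \frac12(1-a_0^2)
\end{array}
\]
\end{fact}

A generic equation thus comes from a generic system. This is true both for the four-parameter forms of $P_{III}$ and $P_V$ and for their normalized forms, where $\mu=\nu=1$. Since $t$ depends on the family, we will always let two systems have different independent variables.

Given one system, let $(K,D)$ be a differential field containing the constants $a_i$ and an element $t$ with $Dt=1$. Extend $D$ to the rational function field $F=K(q,p)$ by $Dq=H_p$ and $Dp=-H_q$. All differential forms are taken relative to $K$. A derivation $\xi$ preserving $K$ acts on them by the Leibniz rule and $\xi(df)=d(\xi f)$. Since $H_{pq}=H_{qp}$, the form $\omega=dp\wedge dq$ satisfies $D\omega=0$.

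A \emph{chart} is a row of the next table.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c|c|l}
J&x&y&h&\varphi(z)\\ \hline
II&p&-q&H&-(z-a_1)\\
&p-2q^2-t&-q&H+q&z-a_0\\ \hline
III&p&-q&H&-(z-a_1)/t\\
&p-1&-q&H&(z-a_2)/t\\ \hline
IV&q&p&H&z-a_1\\
&p&-q&H&-(z-a_2)\\
&p-q-t&-q&H+q&z-a_0\\ \hline
V&q&p&H&-(z-a_1)/t\\
&q-1&p&H&(z-a_3)/t\\
&p&-q&H&z-a_2\\
&p+t&-q&H-q&-(z-a_0)\\ \hline
VI&q&p&H&(z-a_1)/(t-1)\\
&q-1&p&H&-(z-a_2)/t\\
&q-t&p&H-p&z-a_0\\
&p&-q&H&-(z-a_3)(z-a_4)/(t^2-t)
\end{array}
\]
In each chart, substitution shows that $K[x,y]=K[q,p]$, that $dy\wedge dx=\omega$, and that
\begin{equation}\label{chart}
Dx=h_y,\qquad Dy=-h_x,\qquad h=y\,\varphi(xy)+\psi(x,xy)
\end{equation}
for some polynomial $\psi$ over $K$. The last formula says that the monomials $x^iy^j$ of $h$ with $j>i$ add up to $y\varphi(xy)$. For instance, in the second chart $h=y(xy-a_0)+\frac12x(x+t)$. Note that for $J=II,IV,V,VI$, every $a_i$ is a root of some $\varphi$.

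\section{Strong minimality by residues}\label{secSM}

A polynomial $f\in K[q,p]\setminus K$ is \emph{invariant} if it divides $Df$. The absence of invariant polynomials over every $K$ is Umemura's condition (J).

\begin{thm}\label{SM}
A generic system has no invariant polynomial over any $K$. Consequently it is strongly minimal, and every constant of $F$ lies in $K$.
\end{thm}

Suppose that $f$ is invariant. Its irreducible factors are then invariant, so we may assume that $K$ is algebraically closed and $f$ is irreducible. Then $D$ induces a derivation of the function field $E$ of the curve $f=0$. In the next two lemmas $q,p$ denote their images in $E$.

Fix a place $v$ of $E/K$. Any uniformizer $s$ of the completion gives an embedding $E\subset K((s))$. We write $g=O(k)$ if $v(g)\ge v(k)$, $g=o(k)$ if $v(g)>v(k)$, and $g\sim k$ if $g-k=o(k)$. We call $g$ \emph{finite} if it has no pole at $v$. Let $\dot g$ be the series obtained by applying $D$ to the coefficients of $g$, so that $\dot g=O(g)$.

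\begin{lem}\label{energy}
Let $(x,y,h)$ be a chart or the triple $(q,p,H)$.
\begin{enumerate}
\item We have $dh=\dot x\,dy-\dot y\,dx$.
\item Either $h$ is finite or $h=O(xy)$.
\item Suppose that one coordinate $u\in\{x,y\}$ has a pole and the other is finite. If $h$ is quadratic in $u$ with leading coefficient $A$, then $Au$ is finite.
\end{enumerate}
\end{lem}

\begin{proof}
The map $g\mapsto Dg-\dot g$ is a $K$-linear derivation $E\to K((s))$. As $E/K$ has transcendence degree one, it is a multiple of $d/ds$. Hence
\[ dh=h_y\,dy+h_x\,dx=Dx\,dy-Dy\,dx=\dot x\,dy-\dot y\,dx. \]
It follows that $s\,dh/ds=O(xy)$. If $h$ has a pole, then $s\,dh/ds$ has a pole of the same order, which gives (2). In the situation of (3) we get $h=O(u)$, and so $Au^2=O(u)$.
\end{proof}

\begin{lem}\label{residue}
If $q$ or $p$ has a pole at $v$, then $\Res_v(p\,dq)=ma_i$ for some $i$ and some integer $m>0$.
\end{lem}

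\begin{proof}
We refer to the parts of Lemma \ref{energy} as (1), (2), (3). Suppose first that in some chart $y$ has a pole and $xy$ is finite. Then $x$ vanishes at $v$ and $h$ is finite by (2). By \eqref{chart}, $\varphi(xy)$ vanishes at $v$, so the value of $xy$ is some $a_i\neq0$. The polynomial form $p\,dq-y\,dx$ on the plane is closed, hence exact. Therefore
\[ \Res_v(p\,dq)=\Res_v\Bigl(xy\,\frac{dx}{x}\Bigr)=v(x)\,a_i, \]
as required. We find such a chart in Cases 1 and 2, and compute directly in Cases 3 and 4.

{\bf Case 1: $q$ is finite and $J\ne III$.} Then $p$ has a pole. By (3), $A(q)p$ is finite, where $A$ is the coefficient of $p^2$ in $H$. For $J=I,II$ this is impossible. Otherwise $A$ has simple roots, so $(q-c)p$ is finite for some root $c$, and we use the chart $(q-c,p)$.

{\bf Case 2: $q$ has a pole and $J\neq I$.} For $J=VI$ we use the chart $(p,-q)$. Indeed, if $qp$ had a pole, then $v(H)=v(q^3p^2)$, contrary to (2).

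Now let $J=II,III,IV$ or $V$. The coefficient of $q^2$ in $H$ is a polynomial in $p$ with simple roots. If $p$ is finite, then (3) gives a chart $(p-c,-q)$ as in Case 1. So suppose that $p$ has a pole too.
\begin{itemize}
\item For $J=III,V$ we get $v(H)=v(q^2p^2)$, contrary to (2).
\item For $J=IV$, (2) shows that $x=p-q-t$ is finite.
\item For $J=II$, (2) shows that $x=p-2q^2-t$ is $O(q)$. If $x$ had a pole, then $h\sim xq^2$ in the chart $(x,-q)$, contrary to (2). So $x$ is finite.
\end{itemize}
In the last two cases, (3) applied to the chart $(x,-q)$ shows that $xq$ is finite.

{\bf Case 3: $q$ is finite and $J=III$.} By (3), $q^2p$ is finite. So $q=o(1)$, and $H=o(p)$ by (2). The formula for $H$ gives
\begin{equation}\label{three}
tH/p=q^2p+t+(a_1+a_2)q-q^2-a_1q/p,
\end{equation}
whence $q^2p\sim-t$. Choose $s$ with $q=s^m$. Then $\dot q=0$ and $\dot p\sim-q^{-2}$, so (1) gives $dH/dq\sim q^{-2}$. Thus $H\sim-1/q$ and $tH/p\sim q$. Now \eqref{three} reads $p=-tq^{-2}+a_0q^{-1}+o(q^{-1})$, and the residue is $ma_0$.

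{\bf Case 4: $q$ has a pole and $J=I$.} One of $p^2,q^3$ has a pole of higher order than both $qp$ and $q$, so (2) forces $p^2\sim4q^3$. Choose $s$ and $u=\pm s^m$ so that $q=u^{-2}$ and $p\sim2u^{-3}$. Then $\dot q=0$ and $\dot H=p\dot p-q$, so by (1)
\[ \frac{dH}{du}=2u^{-3}\dot p=(1+o(1))(u^{-2}+\dot H). \]
Hence $H$ has a pole. Then $\dot H=o(dH/du)$, so $H\sim-1/u$. From $p^2=4q^3+2tq+2H$ we obtain $p=2u^{-3}+\frac12tu-\frac12u^2+o(u^2)$. The residue of $p\,dq=-2u^{-3}p\,du$ is therefore $m=ma_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SM}]
On the curve $f=0$, at least one of $q,p$ has a pole, and $p\,dq$ is regular away from these poles. By Lemma \ref{residue} and the residue theorem, $\sum m_ia_i=0$ for nonnegative integers $m_i$, not all zero. This contradicts the linear independence of the $a_i$.

A solution of transcendence degree one over $K$ has a principal $D$-stable ideal in $K[q,p]$, whose generator would be invariant. So the system is strongly minimal. Finally, if $D(f/g)=0$ with $f,g$ coprime, then $f\mid Df$ and $g\mid Dg$, so $f,g\in K$.
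\end{proof}

\section{Painlev\'e two, four, five and six}\label{secPar}

\begin{lem}\label{rigid}
Consider a generic system $II$, $IV$, $V$ or $VI$. If a derivation $\xi$ of $F$ preserves $K$ and commutes with $D$, then $\xi a_i=0$ for all $i$.
\end{lem}

\begin{proof}
Write $\xi\omega=\lambda\omega$. Since $D\omega=0$ and $\xi$ commutes with $D$, we have $D\lambda=0$. So $\lambda\in K$ by Theorem \ref{SM}. We will show that $\xi a_i=\lambda a_i$ for all $i$. Summing over $i$ then gives $\lambda=\xi(1)=0$, which proves the lemma.

Call a pair $(x,y)$ generating $F$ over $K$ \emph{good} if $dy\wedge dx=\omega$ and the ring $R=K[x,y]$ is $D$-stable and has no invariant polynomial. For a good pair, consider the ideal $\{g\in R: g\,\xi(R)\subset R\}$. It is generated by the least common denominator of $\xi x$ and $\xi y$. It is $D$-stable, because
\[ (Dg)\,\xi f=D(g\,\xi f)-g\,\xi(Df). \]
So it is the unit ideal, and $\xi$ preserves $R$. The form
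\begin{equation}\label{exact}
\xi(y\,dx)-\lambda\,y\,dx
\end{equation}
is therefore polynomial. Its differential is $\xi\omega-\lambda\omega=0$, so it is exact.

Fix $a=a_i$ and a chart $(x,y)$ with $\varphi(z)=(z-a)\varphi_1(z)$. This pair is good by Theorem \ref{SM}. We claim that $(x,\tilde y)$ is also good, where $\tilde y=y-a/x$. Put $R=K[x,y]$ and $\tilde R=K[x,\tilde y]$. Clearly $d\tilde y\wedge dx=\omega$. As $a$ is constant, the system is Hamiltonian in $(x,\tilde y)$ with the same function $h$, and by \eqref{chart}
\[ h=\tilde y\,z\,\varphi_1(z)+\psi(x,z),\qquad\text{where } z=xy=x\tilde y+a. \]
So $\tilde R$ is $D$-stable, and $Dx\equiv a\varphi_1(a)$ modulo $x\tilde R$. By genericity $a\varphi_1(a)\neq0$, so no power of $x$ is invariant in $\tilde R$. If $f\in\tilde R$ were invariant, we could write $f=x^kg$ with $k\in\m Z$ and $g\in R$ prime to $x$. Then $Dg/g\in R[1/x]$, so $g\mid Dg$ in $R$, and $g\in K$. Thus $f$ would be a scalar multiple of a power of $x$. This proves the claim.

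Subtracting the forms \eqref{exact} for $(x,y)$ and $(x,\tilde y)$, we find that
\[ \xi\Bigl(a\frac{dx}{x}\Bigr)-\lambda a\frac{dx}{x}=(\xi a-\lambda a)\frac{dx}{x}+d\Bigl(a\frac{\xi x}{x}\Bigr) \]
is exact. Since $dx/x$ is not the differential of a rational function, $\xi a=\lambda a$.
\end{proof}

We now compare two systems. Their parameters and their independent variables $t_1,t_2$ lie in one differential field $(K,{}')$, with $t_1',t_2'\ne0$. System number $j$ is taken with respect to the derivation $D_jg=g'/t_j'$.

\begin{defn}
The two systems are \emph{linked over $K$} if they have solutions $(q_1,p_1)$ and $(q_2,p_2)$, each generic over $K$, such that $L=K(q_1,p_1,q_2,p_2)$ is finite over both $F_1=K(q_1,p_1)$ and $F_2=K(q_2,p_2)$.
\end{defn}

\begin{prop}\label{count}
Suppose that two systems are linked over $K$, and that the second is a generic system $II$, $IV$, $V$ or $VI$. Then the parameters of the second are algebraic over the field $k$ generated over $\m Q$ by the parameters of the first.
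\end{prop}

\begin{proof}
Suppose that a parameter $b$ of the second system is transcendental over $k$. The nonconstant element $t_1$ is transcendental over $k(b)$, so $b$ belongs to a transcendence basis $(u_{i,0})_i$ of $K$ over $k(t_1)$. Enlarge $K$, $F_1$, $F_2$ and $L$ by adjoining indeterminates $u_{i,m}$ for $m\geq1$. Together with $q_1$ and $p_1$, the $u_{i,m}$ with $m\ge 0$ form a transcendence basis of $L$ over $k(t_1)$. Define a derivation $\xi$ of $L$, and then extend $D_1$, by
\[ \xi=0\text{ on }k(t_1,q_1,p_1),\qquad \xi u_{i,m}=u_{i,m+1},\qquad D_1u_{i,m}=\xi^m(D_1u_{i,0}). \]
Both derivations preserve $K$. Their commutator kills each $u_{i,m}$ and the $D_1$-stable field $k(t_1,q_1,p_1)$, so it is zero. Also $\xi b\neq0$.

Put $\eta=\xi-(\xi t_2)D_2$, where still $D_2=(t_1'/t_2')D_1$. The commutator $[\eta,D_2]$ is a multiple of $D_2$ and kills $t_2$, so it is zero. The trace from $L$ to $F_2$ is $F_2$-linear and commutes with $D_2$. Hence
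\[ g\longmapsto \frac{1}{[L:F_2]}\operatorname{Tr}_{L/F_2}(\eta g) \]
is a derivation of $F_2$ which commutes with $D_2$ and agrees with $\eta$ on $K$. It sends $b$ to $\xi b\ne0$, contradicting Lemma \ref{rigid}.
\end{proof}

\section{Painlev\'e three}\label{secIII}

In the next proposition the parameters are arbitrary.

\begin{prop}\label{degree}
Let the first system be $I$, $II$ or $IV$, and the second be $III$. Suppose that, for one of them, every constant of the field $F$ lies in $K$. Then they are not linked over $K$.
\end{prop}

\begin{proof}
Suppose they are linked, and write $(q,p)$ for $(q_1,p_1)$. The forms $dp\wedge dq$ and $dp_2\wedge dq_2$ each span $\Omega^2_{L/K}$ and are killed by $D_1$. So $dp_2\wedge dq_2=c\,dp\wedge dq$ for a nonzero constant $c$ of $L$. A constant algebraic over $F_j$ is algebraic over the constants of $F_j$, so $c$ is algebraic over $K$. By the equations of system $III$, the element
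\[ Z=t_2\frac{D_2q_2}{q_2}=2q_2p_2-q_2+a_1+a_2+\frac{t_2}{q_2} \]
satisfies, with $r=p/q$,
\begin{equation}\label{jac}
dZ\wedge\frac{dq_2}{q_2}=2\,dp_2\wedge dq_2=2c\,q^2\;dr\wedge\frac{dq}{q}.
\end{equation}

By Puiseux's theorem, $L$ embeds over $F_1=K(r,q)$ in $K(r)^{alg}((q^{-1/N}))$ for some $N$. Let $\deg$ denote the degree in $q$. This field has three derivations which do not raise degrees: $\partial_r$, $q\partial_q$, and the coefficientwise extension $D_0$ of $D_1|_K$ with $D_0r=0$. On $F_1$, and hence on $L$,
\[ D_1=D_0+\frac{D_1p-rD_1q}{q}\,\partial_r+\frac{D_1q}{q}\,q\partial_q. \]
In systems $I$, $II$ and $IV$, the polynomials $D_1q$ and $D_1p$ have total degree at most two in $q,p$. So $D_1$ raises degrees by at most one, and the same is true of $D_2$. Therefore $\deg Z\le1$. The coefficient of $dr\wedge dq/q$ on the left of \eqref{jac} is
\[ (\partial_rZ)\,\frac{q\partial_qq_2}{q_2}-(q\partial_qZ)\,\frac{\partial_rq_2}{q_2}, \]
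which has degree at most one. On the right it has degree two, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $K$ is algebraically closed. By Fact \ref{ham}, $K(w_j,w_j')=K(q_j,p_j)$ for solutions $(q_j,p_j)$ of generic systems from different families. By Theorem \ref{SM} both solutions are generic over $K$. If they are dependent, then the same theorem over $K(q_1,p_1)$ shows that $q_2,p_2$ are algebraic over that field. So the systems are linked over $K$.

Proposition \ref{degree}, whose hypothesis holds by Theorem \ref{SM}, excludes the pairs $\{I,III\}$, $\{II,III\}$ and $\{III,IV\}$. In every other pair the two values of $n$ differ, and the larger belongs to $II$, $IV$, $V$ or $VI$. Number the systems so that $n_1<n_2$. By Proposition \ref{count}, $n_2$ algebraically independent constants are algebraic over a field of transcendence degree $n_1$, which is absurd.
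\end{proof}

\section{Beyond generic parameters}

The proof puts no condition on the nonconstant elements $t_1,t_2\in K$. So Theorem \ref{main} remains true after an arbitrary change of the independent variable in either equation. Proposition \ref{degree} also applies to special parameters, once one knows the following.

\begin{fact}[{\cite{UW2}; see also \cite[Section 2]{EN}}]\label{UW}
For every value of $a_1$ and every differential field $K\supset\m C(t)$, system $II$ has at most one irreducible invariant polynomial up to scalars, and it can be taken over $\m C(t)$.
\end{fact}

This gives an affirmative answer to \cite[Question 4.4]{FN}.

\begin{prop}
For arbitrary complex parameters, the generic types of systems $II$ and $III$ are orthogonal. That is, solutions of the two systems which are each generic over $K\supset\m C(t)$ are independent over $K$.
\end{prop}

\begin{proof}
Let $(q_1,p_1)$ and $(q_2,p_2)$ be the solutions of $II$ and $III$, and suppose that they are dependent. If $(q_1,p_1)$ had transcendence degree one over $K(q_2,p_2)$, then by Fact \ref{UW} it would lie on a curve defined over $\m C(t)$, and would not be generic over $K$. So the systems are linked. A constant $f/g\notin K$ of $F_1$, written in lowest terms, would give infinitely many pairwise coprime invariant polynomials $f-mg$ with $m\in\m Z$, contrary to Fact \ref{UW}. Now Proposition \ref{degree} gives a contradiction.
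\end{proof}

For two nonorthogonal generic systems in the same family $II$, $IV$, $V$ or $VI$, Proposition \ref{count} shows that the parameters are interalgebraic. We have not reproved the finer results on B\"acklund transformations within a family, for which see \cite{FN} and, for $P_{II}$ with arbitrary parameter, \cite{EN}.

\begin{thebibliography}{99}

\bibitem{BCD} D. Bl\'azquez-Sanz, G. Casale and J. S. D\'iaz Arboleda, \emph{Malgrange--Galois groupoid of Painlev\'e VI equation with parameters}, arXiv:2005.10291.

\bibitem{EN} C. Eagles and J. Nagloo, \emph{On transformations in the second Painlev\'e family}, arXiv:2611.17179.

\bibitem{FN} J. Freitag and J. Nagloo, \emph{Algebraic relations between solutions of Painlev\'e equations}, arXiv:1710.03304.

\bibitem{GLS} V. Gromak, I. Laine and S. Shimomura, \emph{Painlev\'e differential equations in the complex plane}, De Gruyter, 2002.

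\bibitem{HI} E. Hrushovski and M. Itai, \emph{On model complete differential fields}, Trans. Amer. Math. Soc. 355 (2003), 4267--4296.

\bibitem{KNY} K. Kajiwara, M. Noumi and Y. Yamada, \emph{Geometric aspects of Painlev\'e equations}, J. Phys. A 50 (2017), 073001.

\bibitem{MMT} T. Matano, A. Matumiya and K. Takano, \emph{On some Hamiltonian structures of Painlev\'e systems, II}, J. Math. Soc. Japan 51 (1999), 843--866.

\bibitem{Nag} J. Nagloo, \emph{On transformations in the Painlev\'e family}, J. Math. Pures Appl. 107 (2017); arXiv:1502.01389.

\bibitem{NP14} J. Nagloo and A. Pillay, \emph{On the algebraic independence of generic Painlev\'e transcendents}, Compos. Math. 150 (2014), 668--678.

\bibitem{NP17} J. Nagloo and A. Pillay, \emph{On algebraic relations between solutions of a generic Painlev\'e equation}, J. Reine Angew. Math. 726 (2017), 1--27.

\bibitem{Nis} K. Nishioka, \emph{A note on the transcendency of Painlev\'e's first transcendent}, Nagoya Math. J. 109 (1988), 63--67.

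\bibitem{NY} M. Noumi and Y. Yamada, \emph{Affine Weyl groups, discrete dynamical systems and Painlev\'e equations}, Comm. Math. Phys. 199 (1998), 281--295.

\bibitem{Oka} K. Okamoto, \emph{Polynomial Hamiltonians associated with Painlev\'e equations, I}, Proc. Japan Acad. Ser. A 56 (1980), 264--268.

\bibitem{Ume} H. Umemura, \emph{Second proof of the irreducibility of the first differential equation of Painlev\'e}, Nagoya Math. J. 117 (1990), 125--171.

\bibitem{UW2} H. Umemura and H. Watanabe, \emph{Solutions of the second and fourth Painlev\'e equations, I}, Nagoya Math. J. 148 (1997), 151--198.

\bibitem{UW3} H. Umemura and H. Watanabe, \emph{Solutions of the third Painlev\'e equation, I}, Nagoya Math. J. 151 (1998), 1--24.

\bibitem{Wat5} H. Watanabe, \emph{Solutions of the fifth Painlev\'e equation, I}, Hokkaido Math. J. 24 (1995), 231--267.

\bibitem{Wat6} H. Watanabe, \emph{Birational canonical transformations and classical solutions of the sixth Painlev\'e equation}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 27 (1998), 379--425.

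\end{thebibliography}

\end{document}
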